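\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BBB}{\mathbb{B}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vs}{\mathsf{s}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vx}{\mathsf{x}}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof of rational growth in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchin and Shapiro proved that the growth series of the integer Heisenberg
group is rational for every finite generating set. We give a short proof of
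their theorem, which needs neither a description of word geodesics nor any
Carnot--Carath\'eodory geometry. Its only outside ingredients are the
structure theorem for Presburger sets and Minkowski's inequality for two
convex polygons.
\end{abstract}

\maketitle

\section{Introduction}

A group with a finite generating set has \emph{rational growth} if the sizes
of its balls are the coefficients of a rational power series. This is an
exact property of a counting function, and a change of generators can destroy
it. Few groups are known to have it for all generating sets. The integer
Heisenberg group $H$ is one of them.

\begin{theorem}[Duchin--Shapiro \cite{ds}]\label{thm:main}
For every finite generating set of $H$, the growth series is a rational
function.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} with much less
machinery. The obstacle in any proof is that the central coordinate of a word
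is quadratic in its exponents, while the available counting theorems allow
only linear conditions. We get past it with an elementary observation: on a
Presburger set, a quadratic polynomial that grows subquadratically along
every ray is piecewise affine (Lemma~\ref{lem:subquad}). An exact comparison
between words is thereby reduced to a comparison of areas of limiting
polygons, and one application of Minkowski's inequality settles that.

\subsection{Literature}

Growth is rational for all generating sets in hyperbolic groups, by Cannon's
method \cite{cannon}, and in virtually abelian groups, by Benson
\cite{benson83}. Benson \cite{benson87} and Shapiro \cite{shapiro} treated
$H$ with its standard generators. Stoll \cite{stoll} showed that the
five-dimensional Heisenberg group has rational growth for one generating set
and transcendental growth for another.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
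\cite{ds}; our comparisons refer to its 2014 version. That proof starts from
Busemann's isoperimetric theorem \cite{busemann} and the classification of
Carnot--Carath\'eodory geodesics \cite{dm}. It shows that the word and
Carnot--Carath\'eodory metrics differ by a bounded amount, builds a geodesic
for every group element by simplification and surgery, and compares these
geodesics by fellow traveling, with separate theories for regular and
unstable elements. None of those steps is needed here. On the other hand,
\cite{ds} also describes geodesics and proves almost convexity, and we do not
recover those results.

Several ideas below come from \cite{ds}: studying highest words, working with
heights modulo a fixed integer, trading other letters for vertex letters,
organizing words into shapes, and aiming for a linear comparison between
competing shapes. Moving the copies of one letter independently, with a
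pigeonhole argument to control the total effect, is the device used by
Shafrir \cite[\S2]{shafrir} to prove bounded generation of submonoids; see
also Bodart \cite{bodart}. We use it in Lemmas~\ref{lem:shapes}
and~\ref{lem:step}. Testing optimality against finitely many integer vectors
is a standard idea in integer programming \cite{graver}, and summing
polynomials over polyhedral sets to obtain growth series is due to Benson.

\section{Outline}

We count balls instead of spheres, so we never have to decide whether a word
is geodesic. Each word has a length, an endpoint in $\Z^2$, and a height,
which is its central coordinate. Sort words into \emph{classes} by length,
endpoint, and height modulo a suitable $N$. There are two things to prove.

First, a highest word can be chosen from each class by linear conditions
(Sections~\ref{sec:euc}--\ref{sec:pick}). Highest words can be taken from
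finitely many shapes, and they pass finitely many linear tests. Words that
pass the tests rescale to convex arcs, and two such arcs with the same length
and endpoint enclose the same area. So among these words the quadratic terms
cancel from every comparison of heights.

Second, the heights in a class form an arithmetic progression with difference
$N$, except in some thin fibers where the problem is linear from the start
(Section~\ref{sec:fibers}). A progression is counted by its two ends, and
inversion exchanges tops with bottoms. The growth series is then a sum of
polynomials over Presburger sets.

\subsection{Example: rectangles}

In the standard generators, the word $a^pb^qa^{-p}b^{-q}$ has height
$2pq=\frac12(p+q)^2-\frac12(p-q)^2$ in the coordinates used below. For two
rectangles of equal perimeter, the difference of heights is in general
quadratic. But a highest rectangle passes the linear test $|p-q|\le1$, and
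for two rectangles of equal perimeter that pass it, the difference is
bounded. We will obtain cancellation of this kind for every generating set
without finding the optimal proportions.

\section{Background}

\subsection{Presburger sets}

Let $\N=\{0,1,2,\dots\}$. A subset of $\Z^d$ is \emph{Presburger} if it can
be defined from linear inequalities with integer coefficients by Boolean
operations and quantifiers over $\Z$. In particular, congruences to a fixed
modulus and images under integer affine maps are allowed.

\begin{theorem}[Structure of Presburger sets \cite{gs,es,ito}]\label{thm:pres}
Every Presburger set is a finite disjoint union of sets
$y_0+\N\xi_1+\dots+\N\xi_r$, where $y_0,\xi_1,\dots,\xi_r$ are integer
vectors and the $\xi_i$ are linearly independent.
\end{theorem}

This is usually stated in $\N^d$; for $\Z^d$, cut into orthants. We need two
consequences. The first is a form of Benson's counting principle.

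\begin{lemma}[Counting]\label{lem:count}
Let $Y\subset\Z^d$ be Presburger, let $f$ be a polynomial, and let
$\ell:Y\to\N$ be an affine function with finite fibers. Then
$\sum_{y\in Y}f(y)x^{\ell(y)}$ is a rational function.
\end{lemma}

\begin{proof}
On a piece given by Theorem~\ref{thm:pres}, write $y=y_0+\sum j_i\xi_i$. Then
$\ell(y)=\ell_0+\sum\ell_ij_i$, and the hypotheses force $\ell_i\ge1$ for
$i\ge1$. Expanding $f$ into monomials in the $j_i$ writes the sum as a linear
combination of products of $x^{\ell_0}$ and rational series
$\sum_{j\ge0}j^cx^{\ell_ij}$.
\end{proof}

\begin{lemma}[Subquadratic implies linear]\label{lem:subquad}
Let $Y\subset\Z^d$ be Presburger, and let $f$ be an integer polynomial of
degree at most two, with homogeneous quadratic part $f_2$. Suppose that
$f_2(\xi)=0$ whenever $Y$ contains a ray $y+\N\xi$. Then
$\{y\in Y:f(y)>0\}$ is Presburger.
\end{lemma}

\begin{proof}
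On a piece given by Theorem~\ref{thm:pres}, the polynomial
$f(y_0+\sum j_i\xi_i)$ in the variables $j_i$ has quadratic part
$f_2(\sum j_i\xi_i)$. By hypothesis this vanishes on $\N^r$, so it is the
zero polynomial. Thus $f>0$ is a linear inequality in the $j_i$.
\end{proof}

\subsection{Coordinates and growth}

Write $\vv\wedge\vv'$ for the determinant of two vectors in the plane. To the
unitriangular integer matrix with entries $a,b$ on the superdiagonal and $c$
in the corner, assign the coordinates $\vv=(a,b)$ and $z=2c-ab$. The
multiplication of $H$ becomes
$$(\vv,z)(\vv',z')=(\vv+\vv',\;z+z'+\vv\wedge\vv'),$$
so that $(\vv,z)^m=(m\vv,mz)$ for all $m\in\Z$.

Fix a finite generating set $S=S^{-1}$. Adding the identity to $S$ does not
change the word metric, so we assume that it is there. The ball $B_n$ is then
the set of elements spelled by words of length exactly $n$, and the growth
series is $\BBB(x)=\sum_n\#B_n\,x^n$. The series counting spheres is
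$(1-x)\BBB(x)$, so it suffices to treat $\BBB$.

A word $w$ has a \emph{length} $\ell(w)$. If it spells $(\vv,z)$, we call
$\pi(w)=\vv$ its \emph{endpoint} and $z(w)=z$ its \emph{height}. For letters
$s,t,\dots$ we abbreviate $\pi(s),\pi(t),\dots$ to $\vs,\vt,\dots$. The word
$w=s_1\cdots s_n$ traces a planar path through the points
$\vp_i=\vs_1+\dots+\vs_i$, starting at $\vp_0=0$, and
\begin{equation}\label{eq:height}
z(w)=\sum_iz(s_i)+\sum_{i<j}\vs_i\wedge\vs_j
=\sum_iz(s_i)+\sum_i\vp_{i-1}\wedge\vs_i .
\end{equation}
The last sum is twice the signed area enclosed by the path and the chord
back to $0$.

The convex hull $Q$ of $\pi(S)$ is a centrally symmetric polygon with $0$ in
its interior. It has $k\ge4$ vertices, no two on the same ray from $0$. Over
each vertex choose the letter of greatest height, and let $V\subset S$ be the
set of these $k$ \emph{vertex letters}.

\subsection{Classes and levels}

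Put
$$D=\max_{s,t\in S}|\vs\wedge\vt|,\qquad N=2\cdot D!\,.$$

\begin{definition}
Two words are \emph{congruent} if they have the same length, the same
endpoint, and the same height modulo $N$. The equivalence classes, which are
finite, are called \emph{classes}. A word is \emph{highest} if no congruent
word has greater height.
\end{definition}

A \emph{position} in a word is a gap between letters or one of the two ends.
The \emph{$s$-level} of the position after $i$ letters is $\vp_i\wedge\vs$.
The positions on the two sides of a copy of $s$ have the same $s$-level,
which we call the level of that copy. Inserting or deleting copies of $s$
does not affect $s$-levels. From \eqref{eq:height},
\begin{equation}\label{eq:insert}
z(w's^mw'')=z(w'w'')+m\bigl(z(s)+2\,\pi(w')\wedge\vs-\pi(w'w'')\wedge\vs\bigr).
\end{equation}
This gives two rules.
\begin{itemize}
\item[(R1)] Moving a copy of $s$ from $s$-level $\lambda$ to $s$-level
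$\lambda'$ changes the height by $2(\lambda'-\lambda)$. When several copies
of $s$ are moved, the changes add.
\item[(R2)] Inserting or deleting $s^N$ anywhere preserves the height modulo
$N$.
\end{itemize}

\subsection{Minkowski's inequality}

For a compact set $P\subset\R^2$, let $|P|$ be its area and put
$h_P(\vx)=\max_{\vp\in P}\vp\wedge\vx$. If $P$ is a convex polygon and $\ve$
is one of its counterclockwise edge vectors, the maximum defining $h_P(\ve)$
is attained exactly on that edge.

\begin{theorem}[Minkowski; see {\cite[\S5.1 and Theorem 7.2.1]{schneider}}]
\label{thm:mink}
Let $P,P'$ be convex polygons of positive area, and let $\ve_1,\dots,\ve_r$
be the counterclockwise edge vectors of $P'$. Then
$$\sum_ih_P(\ve_i)\ge2\sqrt{|P|\,|P'|}.$$
\end{theorem}

The left side is twice the mixed area of $P$ and $P'$.

\section{A Euclidean geometry lemma}\label{sec:euc}

An ordering $s_1,\dots,s_k$ of $V$ and a vector $\xi\in[0,\infty)^V$
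determine a polygonal path $\gamma$ from $0$ with successive edges
$\xi_{s_1}\vs_1,\dots,\xi_{s_k}\vs_k$. Its \emph{length} is $\sum\xi_s$, its
\emph{endpoint} is $\sum\xi_s\vs$, and $\Area(\gamma)$ is the signed area
enclosed by $\gamma$ and the chord back to $0$.

\begin{definition}
Such a path $\gamma$ is \emph{critical} if
\begin{itemize}
\item[(C1)] whenever $\xi_s>0$, the edge $\xi_s\vs$ lies on the line
$\vp\wedge\vs=h_\gamma(\vs)$; and
\item[(C2)] $\sum\xi'_sh_\gamma(\vs)\le\sum\xi_sh_\gamma(\vs)$ for every
$\xi'\in[0,\infty)^V$ giving the same length and endpoint as $\xi$.
\end{itemize}
\end{definition}

\begin{lemma}[Areas of critical paths]\label{lem:critical}
Two critical paths with the same length and endpoint have the same area.
\end{lemma}

\begin{proof}
Let $\gamma$ be critical, with endpoint $\vv$ and convex hull $P$, so that
$h_\gamma=h_P$. We claim that
\begin{equation}\label{eq:hull}
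\sum\xi_sh_P(\vs)=2\Area(\gamma)=2|P|,\qquad h_P(-\vv)=0 .
\end{equation}
The first equality is (C1) together with the shoelace formula. The others are
clear if $P$ lies in a line. Otherwise, by (C1), $\gamma$ runs
counterclockwise along $\partial P$. Its edges have distinct directions, so
they lie on distinct sides, and $\gamma$ goes around at most once. It
contains every vertex of its hull, so the rest of $\partial P$ is the segment
from $\vv$ to $0$. Thus $\gamma$ and its chord form the counterclockwise
boundary of $P$, and \eqref{eq:hull} follows.

Let $\gamma'$ be a second critical path with the same length and endpoint,
with coefficients $\xi'$ and hull $P'$. By symmetry it suffices to prove
$|P'|\le|P|$, and we may assume $|P'|>0$. The boundary of $P'$ is made up of
the vectors $\xi'_s\vs$ and $-\vv$. So the sum of $h_P$ over the edges of
$P'$ is
$$M=\sum\xi'_sh_P(\vs)+h_P(-\vv)\le2|P|,$$
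by (C2) and \eqref{eq:hull}. The paths have positive length, so $P$ contains
both $0$ and a point $\vp\ne0$. Hence $h_P\ge0$, and some edge $\ve$ of $P'$
has $h_P(\ve)\ge\vp\wedge\ve>0$. Therefore $M>0$ and $|P|>0$. Now
Theorem~\ref{thm:mink} gives $2\sqrt{|P|\,|P'|}\le M\le2|P|$.
\end{proof}

\section{Shapes and highest words}

\subsection{Shapes}

\begin{definition}
A \emph{shape} $\omega$ consists of an ordering $s_1,\dots,s_k$ of $V$ and
\emph{break words} $u_0,\dots,u_k$ in $S$. For $m\in\N^V$, put
$$\omega(m)=u_0\,s_1^{m_{s_1}}\,u_1\,s_2^{m_{s_2}}\cdots s_k^{m_{s_k}}\,u_k .$$
The displayed power of $s$ is called the \emph{run} of $s$.
\end{definition}

The length and endpoint of $\omega(m)$ are affine in $m$. By
\eqref{eq:height}, its height is an integer polynomial in $m$ of degree at
most two. The quadratic part of this polynomial, evaluated at $\xi$, is
$2\Area(\gamma)$, where $\gamma$ is the path determined by $\xi$ and the
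ordering of $\omega$.

\begin{lemma}[Finitely many shapes suffice]\label{lem:shapes}
There is a finite set $\Omega$ of shapes such that every class contains a
highest word of the form $\omega(m)$ with $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Start with a highest word, and gather the letters $s\in S$ one after another
into marked runs, as follows. Choose a position of maximal $s$-level that is
not interior to a run already marked; this is possible because levels are
monotone along a run. Start an empty run of $s$ there. Among any $N$
integers, some nonempty subcollection has sum divisible by $N$. So as long as
$N$ copies of $s$ remain outside the new run, (R1) lets us move some of them
into it without changing the class or lowering the height. In the end we have
a highest word with one marked run for each $s\in S$ and fewer than $N\cdot\#S$
other letters.

It remains to bound the runs of letters $s\notin V$, which can then be
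absorbed into break words. Every subword of a highest word is highest, so it
is enough to find one power of $s$ that is not highest. If $\vs$ is a vertex
of $Q$ and $a\in V$ lies over it, then $a^N$ is congruent to $s^N$ and
higher.

Otherwise we can write $q\vs=\sum_{a\in V}q_a\va$ with $q_a\in\N$ and
$q=\sum q_a$, where $q_a>0$ for at least two nonparallel vertices. (Use the
two ends of the side containing $\vs$, or all vertices if $\vs$ is interior.)
For each ordering of $V$, the word $\prod_aa^{jq_a}$ has height $cj^2+c'j$
with $c,c'\in\Z$. Exchanging two adjacent nonempty nonparallel factors
changes $c$, and reversing the order negates it, so some ordering has $c>0$.
For $j$ a large multiple of $N$, that word is congruent to $s^{jq}$ and
higher.
\end{proof}

\subsection{Linear tests}

For a word $w$, let $h_w(\vs)$ be the greatest $s$-level of a position in
$w$. For each $I\subset V$, the set
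$$\Gamma_I=\Bigl\{g\in\R^V:\ \sum g_s=0,\quad\sum g_s\vs=0,\quad
g_s\ge0\text{ for }s\notin I\Bigr\}$$
is a rational polyhedral cone, so it is generated by finitely many vectors in
$N\Z^V$. Choose such generators for each $I$, and let $G$ be the finite set
of all of them.

\begin{lemma}[Tests for highest words]\label{lem:tests}
There is an integer $C$ such that every highest word $w=\omega(m)$ with
$\omega\in\Omega$ satisfies:
\begin{itemize}
\item[(T1)] if $m_s\ge N$, then the run of $s$ has $s$-level $h_w(\vs)$;
\item[(T2)] if $g\in G$ and $m+g\in\N^V$, then $\sum g_sh_w(\vs)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
If (T1) failed, moving $s^N$ to a position of maximal $s$-level would give a
higher congruent word.

For (T2), first delete $s^{-g_s}$ from the run of $s$ for each $s$ with
$g_s<0$. These runs have $m_s\ge N$, so (T1) applies to them. Then, for each
$s$ with $g_s>0$, insert $s^{g_s}$ at a position of maximal $s$-level. The
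result is congruent to $w$ by (R2). Since $G$ is finite, these operations
change all levels, and the endpoint, by amounts bounded independently of $w$.
So by \eqref{eq:insert} the total change in height is
$$\sum g_s\bigl(2h_w(\vs)-\pi(w)\wedge\vs\bigr)+O(1)
=2\sum g_sh_w(\vs)+O(1),$$
where we used $\sum g_s\vs=0$. This change cannot be positive.
\end{proof}

Call $(\omega,m)\in\Omega\times\N^V$ a \emph{candidate} if $\omega(m)$
satisfies (T1) and (T2). For fixed $\omega$ this is a Presburger condition on
$m$. Indeed, the level of each run is affine in $m$. Also
$h_{\omega(m)}(\vs)$ is attained at a position not interior to a run, so it
is the maximum of finitely many affine functions of $m$.

\section{Picking out highest words}\label{sec:pick}

\begin{lemma}[Limits of candidates]\label{lem:limit}
Let $m,\xi\in\N^V$, and suppose that $(\omega,m+j\xi)$ is a candidate for
every $j\in\N$. Then the path $\gamma$ determined by $\xi$ and the ordering
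of $\omega$ is critical.
\end{lemma}

\begin{proof}
Put $w_j=\omega(m+j\xi)$. The path of $w_j$, scaled by $1/j$, converges to
$\gamma$, with runs converging to the corresponding edges. In particular
$h_{w_j}(\vs)/j\to h_\gamma(\vs)$. If $\xi_s>0$, then (T1) applies to $s$ for
large $j$, and (C1) follows.

Let $I=\{s:\xi_s>0\}$. If $g\in G\cap\Gamma_I$, then $m+j\xi+g\in\N^V$ for
large $j$, so dividing (T2) by $j$ gives $\sum g_sh_\gamma(\vs)\le0$. This
inequality extends to the whole cone $\Gamma_I$, which contains $\xi'-\xi$
for every $\xi'$ as in (C2).
\end{proof}

\begin{proposition}[Linear comparison]\label{prop:compare}
Fix $\omega,\omega'\in\Omega$. Let $Y$ be the set of $(m,m')$ such that
$(\omega,m)$ and $(\omega',m')$ are candidates whose words have the same
length and endpoint. Then the subset of $Y$ on which
$z(\omega'(m'))>z(\omega(m))$ is Presburger.
\end{proposition}

\begin{proof}
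The set $Y$ is Presburger. Suppose that it contains a ray
$(m,m')+\N(\xi,\xi')$. The paths $\gamma,\gamma'$ determined by $\xi,\xi'$
have the same length and endpoint, and both are critical by
Lemma~\ref{lem:limit}. The quadratic part of $z(\omega'(m'))-z(\omega(m))$
takes the value $2\Area(\gamma')-2\Area(\gamma)$ at $(\xi,\xi')$, and this is
zero by Lemma~\ref{lem:critical}. So Lemma~\ref{lem:subquad} applies.
\end{proof}

\begin{corollary}[One highest word per class]\label{cor:select}
There are Presburger sets $R_\omega\subset\N^V$, for $\omega\in\Omega$, such
that each class contains $\omega(m)$ for exactly one pair $(\omega,m)$ with
$m\in R_\omega$, and this word is highest.
\end{corollary}

\begin{proof}
The residue of $z(\omega(m))$ modulo $N$ depends only on $\omega$ and on $m$
modulo $N$. So congruence of $\omega(m)$ and $\omega'(m')$ is a Presburger
condition. By Lemmas~\ref{lem:shapes} and~\ref{lem:tests}, every class
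contains a highest word given by a candidate. Hence a candidate is highest
exactly when no congruent candidate is higher, and by
Proposition~\ref{prop:compare} this too is a Presburger condition. Order
$\Omega$, and among the finitely many highest candidates in each class keep
the lexicographically first.
\end{proof}

\section{Filling in the fibers}\label{sec:fibers}

\subsection{Large heights}

\begin{lemma}[Stepping down]\label{lem:step}
There is a constant $K$ such that every word of length $n$ and height $z>Kn$
has a rearrangement of height $z-N$, and every word of length $n$ and height
$z<-Kn$ has a rearrangement of height $z+N$.
\end{lemma}

\begin{proof}
Take $K=\max_s|z(s)|+D^2N\cdot\#S$, and suppose $z>Kn$. The last sum in
\eqref{eq:height} adds up the levels of the letters of the word, each of
which is at most $Dn$. So some $s\in S$ has more than $DN$ copies of positive
level.

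The initial position has $s$-level $0$, and consecutive positions differ in
$s$-level by at most $D$. Thus for each of these copies, the nearest position
to its left with smaller $s$-level is lower by some $d\in\{1,\dots,D\}$. At
least $N$ of the copies share the same $d$. Moving $N/(2d)$ of them to those
positions lowers the height by exactly $N$, by (R1). For the second
statement, apply the first to the inverse word.
\end{proof}

\subsection{Small heights}

Let $\|\cdot\|$ be the maximum norm on $\R^2$.

\begin{lemma}[Filling the middle]\label{lem:middle}
There is an integer $L$ with the following property. Suppose that a class has
length $n$ and endpoint $\vv$, with $\|\vv-n\va\|>L$ for every vertex $\va$
of $Q$. Then its words attain every height in $[-Kn,Kn]$ that has the right
residue modulo $N$.
\end{lemma}

\begin{proof}
Let $B\ge4N$ be a multiple of $N$, to be chosen at the end. We first show
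that for large $L$ the class contains a word $\omega(m)$, $\omega\in\Omega$,
with two nonparallel letters $s,t\in V$ satisfying
\begin{equation}\label{eq:fat}
m_s\ge n/(4k),\qquad m_s,m_t\ge B.
\end{equation}
Take any $\omega(m)$ in the class, and let $m_s\ge m_t$ be its two largest
exponents. Then
$$\|\vv-n\vs\|=O(n-m_s),\qquad n-m_s\le km_t+O(1),\qquad n\le km_s+O(1),$$
with constants depending only on $S$ and $\Omega$. So a large $L$ forces
$m_t\ge2B$ and $m_s\ge n/(2k)$. If $\vs$ and $\vt$ are not parallel, we have
\eqref{eq:fat}. Otherwise $\vt=-\vs$. In that case decrease $m_s$ and $m_t$
by $B$, increase by $B$ the exponents at another pair of opposite vertices,
and take one of those two letters as the new $t$. The class is unchanged by
(R2), and \eqref{eq:fat} holds.

For $r\in V$ write $m_r=2Nq_r+\rho_r$ with $0\le\rho_r<2N$. Let
$u=\omega(\rho)$, let $y=\prod_{r\ne s,t}r^{Nq_r}$ in some order, and let
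$\tilde y$ be $y$ written backwards. For any arrangement $\mu$ of $2Nq_s$
copies of $s$ and $2Nq_t$ copies of $t$, put
$$w_\mu=u\,y\,\mu\,\tilde y .$$
When $\mu=s^{2Nq_s}t^{2Nq_t}$, this word lies in our class by (R2).

Consider the sum over pairs $i<j$ in \eqref{eq:height} for $w_\mu$. The pairs
that involve $y$ or $\tilde y$ but not $u$ cancel, by the mirror symmetry.
There are $O(n)$ pairs involving $u$, because $u$ has bounded length. Hence
$$z(w_\mu)=E+A(\mu),\qquad|E|\le K'n,$$
where $A(\mu)$ is the contribution of the pairs inside $\mu$, the term $E$
does not depend on $\mu$, and $K'$ depends only on $S$ and $\Omega$.

Now move all copies of $t$ past all copies of $s$, one adjacent exchange at a
time. Then $A(\mu)$ runs from one of $\pm\alpha$ to the other in steps of
$2|\vs\wedge\vt|$, where
$$\alpha=(2Nq_s)(2Nq_t)\,|\vs\wedge\vt|\ge\frac{m_sm_t}{4}\ge\frac{Bn}{16k}.$$
The step size divides $N$. So if $B\ge16k(K+K')$, the words $w_\mu$ attain
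all the required heights.
\end{proof}

Call a pair $(\vv,n)\in\Z^2\times\N$ \emph{thin} if $\|\vv-n\va\|\le L$ for
some vertex $\va$ of $Q$, and \emph{thick} otherwise. We use the same terms
for classes with endpoint $\vv$ and length $n$.

\begin{corollary}[No gaps]\label{cor:gaps}
The heights in a thick class form an arithmetic progression with difference
$N$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:middle} supplies the heights in $[-Kn,Kn]$. Repeated use of
Lemma~\ref{lem:step} supplies those between $Kn$ and the maximum, and those
between the minimum and $-Kn$.
\end{proof}

\subsection{Thin fibers}

\begin{lemma}[Thin fibers are linear]\label{lem:thin}
The set
$$T=\{(\vv,z,n):(\vv,n)\text{ is thin and }(\vv,z)\in B_n\}$$
is Presburger.
\end{lemma}

\begin{proof}
Fix a vertex $\va$ of $Q$, and choose a linear functional $\varphi$ with
$\varphi(\va-\vs)\ge1$ for all $s\in S$ with $\vs\ne\va$. A word of length
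$n$ and endpoint $\vv$ has at most $\varphi(n\va-\vv)$ letters not lying over
$\va$, and this number is bounded when $\|\vv-n\va\|\le L$. The word then has
the form $y_0t_1y_1\cdots t_jy_j$, where the $y_i$ are words in the letters
over $\va$ and there are finitely many possible sequences $t_1,\dots,t_j$.

Fix one such sequence. Since $\va\wedge\va=0$, formula \eqref{eq:height}
shows that the height is an affine function of the numbers of copies of each
letter in each $y_i$. So are the length and the endpoint. Thus $T$ is
obtained by imposing the thinness condition on a finite union of affine
images of sets $\N^d$.
\end{proof}

\section{The growth series}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:gaps}, a thick class with greatest height $z^+$ and
least height $z^-$ spells exactly $1+(z^+-z^-)/N$ group elements. Distinct
classes of the same length spell disjoint sets of elements. Inversion of
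words negates endpoints and heights, so it permutes the thick classes of
length $n$. Over these classes, therefore, $\sum z^-=-\sum z^+$, and together
they account for $\sum(1+2z^+/N)$ elements of $B_n$. The remaining elements
of $B_n$ are recorded by $T$.

Let $R'_\omega$ be the Presburger set of those $m\in R_\omega$ for which the
class of $\omega(m)$ is thick. By Corollary~\ref{cor:select},
$$\BBB(x)=\sum_{(\vv,z,n)\in T}x^n\;+\;\sum_{\omega\in\Omega}\;
\sum_{m\in R'_\omega}\Bigl(1+\frac{2\,z(\omega(m))}{N}\Bigr)\,
x^{\ell(\omega(m))}.$$
Since $\Omega$ is finite, Lemmas~\ref{lem:thin} and~\ref{lem:count} show that
the right side is a rational function.
\end{proof}

\section{Remarks and questions}

\subsection{Thin fibers can have gaps}

Add the letters $((1,0),4)^{\pm1}$ to the standard generators. Then $N=2$,
but the words of length $n$ with endpoint $(n,0)$ have heights
$0,4,\dots,4n$. So Corollary~\ref{cor:gaps} does not extend to thin classes.

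\subsection{Higher Heisenberg groups}

By Stoll's example, the argument cannot extend to all generating sets of the
five-dimensional Heisenberg group. Our main use of the plane is
Lemma~\ref{lem:critical}. Critical paths can be defined in the same way for
any symplectic form, which suggests the following.

\begin{question}
Let $S$ generate a higher Heisenberg group, and suppose that any two critical
paths with the same length and endpoint have the same symplectic area. Must
the growth series for $S$ be rational?
\end{question}

\end{document}
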